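\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\PrePer}{\operatorname{PrePer}}
\newcommand{\Avg}{\overline{\operatorname{Avg}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hh}{\hat{h}_\phi}

\begin{document}
\title{Average Zsigmondy sets and the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a polynomial over a global field for which zero is not periodic.
Under suitable hypotheses, Hindes proved that the dynamical Zsigmondy sets
$\cZ(\phi,b)$ of the wandering $S$-integers $b$ have a common bound and are
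empty on average. We give a short proof of this theorem by means of the unit
equation. It uses neither the height inequalities for curves in characteristic
$p$, nor Faltings' theorem, nor the Chebotarev density theorem. It also extends
the theorem to all number fields and shows that the average decays exponentially
in the height bound. As an application, we treat $\phi(x)=x^d+f$ without
computing a Kodaira--Spencer map.
\end{abstract}
\maketitle

\section{Introduction}

Given a polynomial $\phi$ over a global field $K$ and a point $b\in K$ with
infinite orbit, one expects nearly every term $\phi^n(b)$ to be divisible by a
prime that divides no earlier term. The model for such statements is the theorem
of Bang \cite{Bang} and Zsigmondy \cite{Zsig}, and much of the interest in them
comes from the Galois theory of iterates. In this note we reprove the main
theorem of Hindes \cite[Theorem 1]{Hindes}, which confirms this expectation
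uniformly in $b$.

We follow the notation of \cite{Hindes}. Write $V_K$ for the set of
non-archimedean primes of $K$. A prime $\fp\in V_K$ is a \emph{primitive prime
divisor} of $\phi^n(b)$ if $v_\fp(\phi^n(b))>0$, while $v_\fp(\phi^i(b))=0$
whenever $1\le i<n$ and $\phi^i(b)\ne0$. The \emph{Zsigmondy set} $\cZ(\phi,b)$
consists of the $n\geq1$ for which no such prime exists.

For a fixed basepoint over a number field, finiteness theorems for $\cZ(\phi,b)$
were proved by Rice \cite{Rice} and Ingram and Silverman \cite{IS} when zero is
preperiodic, and by Gratton, Nguyen and Tucker \cite{GNT} under the $abc$
conjecture. In characteristic $p$, the arguments of \cite{primdiv,Hindes} and of
the later papers \cite{HJ,CHT} all rest on height inequalities for algebraic
points on non-isotrivial curves, due to Szpiro, Kim and Moriwaki. This accounts
for the following hypothesis from \cite{Hindes}.

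\begin{definition}
Suppose that $K/\mathbb{F}_q(t)$ is a finite extension and that $\ell\ge2$ is
prime to $q$. The polynomial $\phi$ is \emph{dynamically $\ell$-power
non-isotrivial} if, for some $m\geq1$, the curve $Y^\ell=\phi^m(X)$ has genus at
least two and non-zero Kodaira--Spencer map.
\end{definition}

Let $S\subseteq V_K$ be a finite set; as in \cite[\S2]{Hindes}, it is non-empty
when $K$ is a function field. Call $b$ \emph{wandering} if its canonical height
$\hh(b)$ is positive, and let $\cZ(\phi,S)$ be the union of the sets
$\cZ(\phi,b)$ over all wandering $b$ in the ring of $S$-integers $\cO_{K,S}$.
With $\cO_{K,S}(B)$ denoting the set of $S$-integers of logarithmic height at
most $B$, put
\[
Z(B):=\sum_{\substack{b\in\cO_{K,S}(B)\\ b\text{ wandering}}}\#\cZ(\phi,b),
\qquad
\Avg(\cZ(\phi),S):=\limsup_{B\to\infty}\frac{Z(B)}{\#\cO_{K,S}(B)}.
\]
The finitely many preperiodic $b$ have infinite Zsigmondy sets, so they must be
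left out of the sum, as they are in the proof in \cite{Hindes}.

\begin{thm}\label{thm:main}
Let $\phi\in K[x]$ have degree $d\geq2$, with $0\notin\Per(\phi)$. Assume one of
the following:
\begin{enumerate}[topsep=2mm,itemsep=1.5mm]
\item[\textup{(1a)}] $K$ is a number field and $0\in\PrePer(\phi)$;
\item[\textup{(1b)}] $K$ is a number field and the Vojta conjecture
\cite[Conj.~25.1]{Vojta} holds for curves;
\item[\textup{(2)}] $K/\mathbb{F}_q(t)$ and $\phi$ is dynamically $\ell$-power
non-isotrivial for some $\ell\ge2$.
\end{enumerate}
Then $\cZ(\phi,S)$ is finite and $\Avg(\cZ(\phi),S)=0$. More precisely,
$Z(B)=O(B^r)$ for some $r$, whereas $\#\cO_{K,S}(B)\geq e^{cB}$ for some $c>0$.
\end{thm}

This contains \cite[Theorem 1]{Hindes}, in which the number field is
$\mathbb{Q}$ or imaginary quadratic. The proof given there extracts the
$\ell$-power free part of $\phi^n(b)$ to produce an algebraic point on
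$Y^\ell=\phi^m(X)$. It bounds this point by a height inequality or by Faltings'
theorem, and it obtains the average from the Chebotarev density theorem and a
sieve.

Our technique is to stay on the line. If $n\in\cZ(\phi,b)$, then $\phi^n(b)$ is a
unit outside a small set of primes $T$, and two roots of $\phi^m$ turn it into a
pair of $T$-units $u$ and $1-u$. Any bound for $h(u)$ that is linear in the
degree of $T$ then bounds $n$. In characteristic $p$ we get one by computing the
degree of a single differential. In case (1a) the set $T$ can be fixed, and the
Siegel--Mahler theorem suffices. The average follows by counting units.

Most of the ingredients are known, and our contribution is to see that together
they are enough. The congruence defining $T$, and the idea of estimating its size
from the first halves of the orbits of $b$ and $0$, are from
\cite{primdiv,Hindes}. Comparing the radical of $\phi^n(b)$ with its
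non-primitive primes is the strategy of \cite{GNT}, where sharp radical bounds
are derived from Belyi maps and from a theorem of Yamanoi. The passage from
polynomial values to the unit equation goes back to Siegel; see \cite{KLSTYZ} for
$S$-units in dynamics. Lemma \ref{lem:unit} consists of the Mason--Stothers
inequality \cite{Mason,Stothers} and a crude form of Vojta's deduction of $abc$
from Fermat curves \cite{VojtaLNM}; we prove both. The use of a third root to
avoid high $p$-th powers is taken from Entin \cite[\S3]{Entin}; compare also
\cite{Wang}.

In case (2) we need only the following consequence of the hypothesis:
\begin{equation}\label{roots}
\text{some iterate $\phi^m$ has distinct roots $\alpha,\beta,\gamma$ with }\;
\lambda:=\frac{\gamma-\alpha}{\beta-\alpha}\notin\overline{\mathbb{F}}_q.
\end{equation}
This is easy to test. As an application, we extend
\cite[Theorem 2(1)]{Hindes}, which was proved by computing entries of
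Kodaira--Spencer matrices.

\begin{thm}\label{thm:unicrit}
Let $K/\mathbb{F}_q(t)$ have characteristic $p$, let $f\in K$ be non-constant,
and suppose that $d\geq2$ is not a power of $p$. Then the conclusions of Theorem
\ref{thm:main} hold for $\phi(x)=x^d+f$.
\end{thm}

The Galois-theoretic applications in \cite{Hindes} also require control of the
multiplicities of primitive primes, and we do not revisit them.

\section{Primitive prime divisors and averages}

Throughout this section, the following conventions are in force:
\begin{itemize}
\item A function field $K$ has characteristic $p$, constant field $k$ and genus $g$.
\item If $\fp$ has residue field $k_\fp$, then $\deg\fp$ is $[k_\fp:k]$ for a
function field and $(\log\#k_\fp)/[K:\mathbb{Q}]$ for a number field. For a
finite set $T\subseteq V_K$, put $\deg T:=\sum_{\fp\in T}\deg\fp$.
\item $h(a)$ is the degree of the polar divisor of $a$ for a function field, and
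the absolute logarithmic height for a number field.
\item $\Supp(a):=\{\fp: v_\fp(a)>0\}$ for $a\neq0$, and $\Supp(0):=\varnothing$.
\item Implied constants may depend on $\phi$, $K$ and $S$, but never on $b$, $n$,
$T$ or $B$.
\end{itemize}

We use three basic properties of heights \cite[Ch.~3]{SilvDyn}. For $a\in K$,
$n\geq0$ and wandering $b\in K$,
\begin{equation}\label{heights}
\deg\Supp(a)\le h(a),\qquad h(\phi^n(a))=d^n\,\hh(a)+O(1),\qquad \hh(b)\gg1.
\end{equation}
The first follows from the product formula. The second, which is uniform in $a$
and $n$, combines $\hh=h+O(1)$ with $\hh\circ\phi=d\,\hh$. The third holds
because only finitely many $b\in K$ have $\hh(b)\le1$, by Northcott's theorem.

We also use two classical facts about a \emph{fixed} finite set
$\Sigma\subseteq V_K$. By the Siegel--Mahler theorem
\cite[Theorem IX.4.1]{SilvAEC}, a number field contains only finitely many $u$
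with $u,1-u\in\cO_{K,\Sigma}^*$. By Dirichlet's unit theorem
(\cite[VI.1.1]{Neukirch}, \cite[Prop.~14.2]{Rosen}), the logarithmic map sends
$\cO_{K,\Sigma}^*$ onto a lattice, of rank $r$ say, with finite kernel. Hence in
any global field there are $O(H^r)$ such units of height at most $H$, for
$H\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first choose distinct roots $\alpha,\beta$ of an iterate $\phi^m$. In case
(2), Lemma \ref{lem:roots} below provides $m,\alpha,\beta,\gamma$ as in
\eqref{roots}. Over a number field we can take $m=2$. This is clear if $\phi$ has
two distinct roots. Otherwise $\phi$ is a constant multiple of $(x-a)^d$, where
$a\neq0$ because $\phi(0)\neq0$, and then $\phi(x)=a$ has $d$ distinct solutions.

A finite extension of $K$ does not change $\cZ(\phi,b)$ for $b\in K$, and it
multiplies $h$ by a positive constant. So, to bound $\cZ(\phi,S)$ and $Z(B)$, we
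may enlarge both $K$ and $S$. We therefore assume that $\phi\in\cO_{K,S}[x]$,
that all roots of $\phi^m$ lie in $\cO_{K,S}$, and that the non-zero differences
of these roots are $S$-units.

\smallskip
\noindent\textbf{The set $\cZ(\phi,S)$ is finite.} Let $b\in\cO_{K,S}$ be
wandering, let $n\in\cZ(\phi,b)$, and put
\[
T:=S\;\cup\;\bigcup_{i=1}^{n-1}\Big(\Supp(\phi^i(b))\cap\Supp(\phi^{n-i}(0))\Big).
\]
A prime $\fp\notin S$ dividing $\phi^n(b)$ is not primitive, so it lies in
$\Supp(\phi^i(b))$ for some $1\le i<n$. Then
\[
\phi^{n-i}(0)\equiv\phi^{n-i}(\phi^i(b))=\phi^n(b)\equiv0\pmod{\fp},
\]
and $\phi^{n-i}(0)\neq0$ since zero is not periodic. Thus $\fp\in T$, and we have
shown that
\begin{equation}\label{unit}
\phi^n(b)\in\cO_{K,T}^*\cup\{0\}.
\end{equation}

If $\phi^n(b)=0$, then $n$ is bounded by \eqref{heights}. So assume that
$\phi^n(b)\neq0$ and $n\geq m$, and set $z:=\phi^{n-m}(b)$. For each root $\rho$
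of $\phi^m$, the element $z-\rho$ divides the unit $\phi^m(z)=\phi^n(b)$ in
$\cO_{K,T}$, and so is itself a unit. Hence
\[
u:=\frac{z-\alpha}{\beta-\alpha}\qquad\text{and}\qquad
1-u=\frac{\beta-z}{\beta-\alpha}
\]
are $T$-units. Since $h(u)=h(z)+O(1)$, we also have
\begin{equation}\label{large}
d^{\,n-m}\,\hh(b)=h(u)+O(1).
\end{equation}

In case (1a), $T$ is contained in the fixed finite set
$S\cup\bigcup_{j\geq1}\Supp(\phi^j(0))$. By the Siegel--Mahler theorem $h(u)$ is
bounded, so \eqref{large} and $\hh(b)\gg1$ bound $n$.

In case (2), fix a power $Q$ of $p$ with $Q>h(\lambda)$. A non-constant $Q$-th
power has height at least $Q$, so $\lambda\notin K^Q$. Thus $u$ and $u/\lambda$
do not both lie in $K^Q$. Interchanging $\beta$ and $\gamma$ replaces $u$ by
$u/\lambda$, so we may assume that $u\notin K^Q$.

In both of the cases (1b) and (2), Lemma \ref{lem:unit} below now gives
$h(u)\ll1+\deg T$. By \eqref{heights},
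\[
\deg T\le\deg S+\sum_{i=1}^{n-1}\min\big\{h(\phi^i(b)),\,h(\phi^{n-i}(0))\big\}
\ll\hh(b)\sum_{i=0}^{n}d^{\min(i,\,n-i)}\ll d^{\,n/2}\,\hh(b).
\]
Therefore \eqref{large} yields $d^{\,n-m}\,\hh(b)\ll d^{\,n/2}\,\hh(b)$, and $n$
is bounded independently of $b$.

\smallskip
\noindent\textbf{The average is zero.} Let $N$ be an upper bound for
$\cZ(\phi,S)$, put $\Sigma:=S\cup\bigcup_{j=1}^{N}\Supp(\phi^j(0))$, and let
$B\geq1$. The sum $Z(B)$ counts the pairs $(n,b)$ with $b\in\cO_{K,S}(B)$
wandering and $n\in\cZ(\phi,b)$. For such a pair $n\le N$, so by \eqref{unit} and
\eqref{heights} the value $\phi^n(b)$ is zero or a $\Sigma$-unit of height
$O(B)$. There are $O(B^r)$ such values, and each arises from at most $Nd^N$
pairs. Hence $Z(B)=O(B^r)$.

Finally, return to the original $K$ and $S$. For a number field, $\cO_{K,S}(B)$
contains the rational integers of absolute value at most $e^B$. For a function
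field, Riemann--Roch gives a non-constant $\theta\in\cO_{K,S}$, and
$\cO_{K,S}(B)$ contains the polynomials in $\mathbb{F}_p[\theta]$ of degree at
most $B/h(\theta)$. Either way $\#\cO_{K,S}(B)\geq e^{cB}$ for some $c>0$, and so
$\Avg(\cZ(\phi),S)=0$.
\end{proof}

It remains to prove the two lemmas. The Vojta conjecture enters only through the
following case of it. Let $C$ be a smooth projective curve over a number field
$K$, with canonical divisor $\kappa$ and ample divisor $D$, and let $\epsilon>0$.
Then the points $P\in C(\overline{K})$ of bounded degree satisfy
\begin{equation}\label{vojta}
h_\kappa(P)\le\mathfrak{d}(P)+\epsilon\,h_D(P)+O(1),\qquad\text{where}\quad
\mathfrak{d}(P):=\frac{\log|\operatorname{disc}K(P)|}{[K(P):\mathbb{Q}]}.
\end{equation}

\begin{lemma}\label{lem:unit}
Let $T\subseteq V_K$ be finite and let $u,1-u\in\cO_{K,T}^*$. Suppose that either
\begin{enumerate}[topsep=1.5mm,itemsep=1mm]
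\item[\textup{(i)}] $K$ is a function field and $u\notin K^Q$, where $Q$ is a
power of $p$; or
\item[\textup{(ii)}] $K$ is a number field and the Vojta conjecture holds for curves.
\end{enumerate}
Then $h(u)\ll1+\deg T$, with a constant depending only on $K$ and, in
\textup{(i)}, on $Q$.
\end{lemma}

\begin{proof}
(i) Write $u=w^s$, where $s<Q$ is a power of $p$ and $w\in K\setminus K^p$. Since
$1-u=(1-w)^s$, both $w$ and $1-w$ are $T$-units. The differential
\[
\omega:=\frac{\mathrm{d}w}{w(1-w)}=\frac{\mathrm{d}w}{w}-\frac{\mathrm{d}(1-w)}{1-w}
\]
is non-zero because $w\notin K^p$. By the second expression, its poles are simple
and lie in $T$. By the first, it has order at least $(-e-1)+2e=e-1$ at a pole of
$w$ of order $e$, and every such pole lies in $T$. Hence
$2g-2=\deg\operatorname{div}(\omega)\geq h(w)-\deg T$, and
$h(u)=s\,h(w)\le Q\,(2g-2+\deg T)$.

(ii) The point $P=(u^{1/4}:(1-u)^{1/4}:1)$ lies on the smooth plane quartic
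$X^4+Y^4=Z^4$, whose canonical class is that of a line, and $[K(P):K]\le16$.
Taking $D=\kappa$ and $\epsilon=1/2$ in \eqref{vojta}, we get
\[
\tfrac14\,h(u)\le h(P)\le2\,\mathfrak{d}(P)+O(1).
\]
The extension $K(P)/K$ is unramified outside $T$ and the primes above $2$. At a
prime $\mathfrak{P}$ of ramification index $e\le16$, its different has exponent
at most $e-1+v_{\mathfrak{P}}(e)$ by \cite[III.2.6]{Neukirch}. So the different
divides $2\cdot16!\cdot\prod_{\fp\in T}\fp$, and taking norms gives
$\mathfrak{d}(P)\le\deg T+O(1)$.
\end{proof}

\begin{lemma}\label{lem:roots}
A dynamically $\ell$-power non-isotrivial polynomial satisfies \eqref{roots}.
\end{lemma}

\begin{proof}
Let $C$ be the smooth projective model of the curve $Y^\ell=\phi^m(X)$ in the
definition, and suppose that \eqref{roots} fails. An affine change of $X$ over
$\overline{K}$ sending two roots of $\phi^m$ to $0$ and $1$ (or the only root to
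$0$) then sends every root into $\overline{\mathbb{F}}_q$. After rescaling $Y$,
we see that $C$ is isomorphic over $\overline{K}$ to a curve defined over a
finite field. The scheme of isomorphisms between two curves of genus at least two
is finite and unramified \cite[Theorem 1.11]{DM}, so this isomorphism is defined
over a finite separable extension of $K$. The Kodaira--Spencer map commutes with
such extensions and vanishes for a constant curve. It therefore vanishes for $C$,
a contradiction.
\end{proof}

\begin{remark}
In cases (1b) and (2), the bound on $\cZ(\phi,b)$ does not even depend on the
poles of $b$. Indeed, for an arbitrary wandering $b\in K$, add these poles to
$T$. This increases $\deg T$ by at most $h(b)\ll\hh(b)$, and the proof that $n$
is bounded is otherwise unchanged.
\end{remark}

\section{Unicritical polynomials}

Over a function field, the proof of Theorem \ref{thm:main} used only
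\eqref{roots} and the fact that zero is not periodic. We now check both
conditions for $\phi(x)=x^d+f$.

\begin{proof}[Proof of Theorem \ref{thm:unicrit}]
At a pole $\fp$ of $f$ we have $v_\fp(\phi^n(0))=d^{n-1}v_\fp(f)<0$ for all
$n\geq1$, so $0\notin\Per(\phi)$. Since $d$ is not a power of $p$, there is a
$d$-th root of unity $\zeta\neq1$. Choose $\theta,\alpha,\gamma\in\overline{K}$
with
\[
\theta^d=-f,\qquad\alpha^d=\theta+\theta^d,\qquad\gamma^d=\zeta\theta+\theta^d,
\]
and put $\beta:=\zeta\alpha$. Then $\phi(\alpha)=\phi(\beta)=\theta$ and
$\phi(\gamma)=\zeta\theta$, so $\alpha,\beta,\gamma$ are roots of $\phi^2$. As
$\theta$ is transcendental over $\mathbb{F}_q$, we have $\alpha\neq0$, and
\[
(\gamma/\alpha)^d=1+\frac{\zeta-1}{1+\theta^{d-1}}
\]
is non-constant. Hence so is $\lambda=(\gamma/\alpha-1)/(\zeta-1)$. In particular
the three roots are distinct, and \eqref{roots} holds.
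\end{proof}

\begin{remark}
By \cite[Theorem 3.1]{CHT}, which is proved using Berkovich dynamics,
\eqref{roots} holds whenever $0\notin\Per(\phi)$ and $\phi$ is not conjugate over
$\overline{K}$ to a map defined over $\overline{\mathbb{F}}_q$. The conclusions
of Theorem \ref{thm:main} therefore hold for all such polynomials. That result
was not used above.
\end{remark}

\end{document}
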